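\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title[Positivity and symmetry in modular reduction]{Positivity and symmetry in the modular reduction of unipotent representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

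\begin{document}

\begin{abstract}
Lusztig conjectured that the reductions, in the defining characteristic, of the unipotent representations of a finite reductive group are assembled from nonzero modular representations $M_w$, whose dimensions are polynomials with a prescribed symmetry and a prescribed order of vanishing at zero. Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson proved the decomposition formula with virtual $M_w$, for which positivity and symmetry fail.

We construct nonzero representations $M_w$ which satisfy the formula and both predictions about dimensions. One clause of the conjecture, on the highest weights of the Weyl modules in $M_w$, has to be relaxed, and we prove that for $SL(5)$ this is unavoidable. The same $M_w$ also describe the unipotent representations of the non-split forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

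A complex representation $\pi$ of a finite group has a reduction modulo $p$. This is a representation $\underline{\pi}$ over $\overline{\F}_p$, well defined up to semisimplification \cite{BN}. Let $G$ be an almost simple simply connected group, split over $\F_p$, with Weyl group $W$. In \cite{L}, Lusztig proposed a uniform description of $\underline{\pi}$ for the unipotent representations of $G(\F_p)$.

The description involves the set $\cJ$ of \emph{near involutions}, the $w\in W$ lying in the same left cell as $w^{-1}$, and certain complex representations $R_{\alpha_w}$, recalled in Section \ref{sec:formula}. Write $I(w)$ and $\cL(w)$ for the right and left descent sets of $w$; they agree when $w\in\cJ$. For a set $I$ of simple roots, let $\overline{I}$ be its complement and $\varpi_I$ the sum of the corresponding fundamental weights. Let $\nu$ be the length of the longest element $w_0$, and let $a$ be Lusztig's $a$-function.

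\begin{conjecture}[{\cite[Conjecture 2.3]{L}}]\label{conj}
For $p$ large there are nonzero representations $M_w$, $w\in\cJ$, of $G(\F_p)$ over $\overline{\F}_p$ such that every irreducible unipotent representation $\pi$ satisfies
\begin{equation}\label{eq:main}
\underline{\pi}=\sum_{w\in\cJ}(\pi:R_{\alpha_w})\,M_w,
\end{equation}
and the following hold.
\begin{enumerate}[label=\roman*)]
\item $M_w$ is an integral combination of Weyl characters $V_\lambda$ with $\lambda$ very close to $(p-1)\varpi_{I(w)}$.
\item $\dim M_w=P_w(p)$, where $P_w\in\Q[t]$ is independent of $p$. For some involution $w\mapsto\tilde w$ of $\cJ$ one has $t^\nu P_w(1/t)=\pm P_{\tilde w}(t)$ and $I(\tilde w)=\overline{I(w)}$.
\item $P_w$ vanishes at $t=0$ to order exactly $a(w)$.
\end{enumerate}
\end{conjecture}

The strongest earlier result known to us is due to Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson \cite{BFKM}. From their Kazhdan--Lusztig--Steinberg basis $\{f_w\}$ of $\Z[T]$ over $\Z[T]^W$, they construct \emph{virtual} characters satisfying \eqref{eq:main} and i), with $P_w$ divisible by $t^{a(w)}$. These are not always characters of representations, and they violate ii) in Type $A_4$. The exact order of vanishing is left open there.

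We use instead a basis $\{g_w\}$ which comes from the Kazhdan--Lusztig basis of the \emph{affine} Weyl group (Definition \ref{def:basis}). Let $\langle\,,\rangle$ be the pairing given by the Weyl character formula, let $[n]^*e^\lambda=e^{n\lambda}$, and let $\rho$ be the half-sum of the positive roots. Call a power $q$ of $p$ \emph{admissible} if $q$ exceeds the Coxeter number $\mathsf h$, $p$ is odd, and $p\ne3$ in Type $G_2$.

\begin{theorem}\label{thm:main}
Let $q$ be a power of $p$. For $w\in W$, let $d$ be the Duflo involution in the right cell of $w$, and put
\[
M_w=(-1)^{\ell(w)}\big\langle [-q]^*g_{ww_0},\,g_d\big\rangle .
\]
\begin{enumerate}[label=(\alph*)]
\item Formula \eqref{eq:main} holds for $G(\F_q)$, for all $p$ and $q$.
\item If $q$ is admissible, then $M_w$ is the character of a nonzero rational $G$-module. One of its composition factors has highest weight
\[
\lambda_w=q\varpi_{I(w)}+w^{-1}\varpi_{\overline{\cL(w)}}-\rho .
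\]
\item Property ii) holds, with sign $(-1)^{\ell(w)+a(w)}$.
\item Property iii) holds.
\item $M_w$ is a combination, with integer coefficients independent of $q$, of Weyl characters $V_\lambda$, where each $\lambda$ is at bounded distance from $(q-1)\mu$ for some dominant $\mu\le\varpi_{I(w)}$.
\end{enumerate}
\end{theorem}

So the whole of Conjecture \ref{conj} holds once i) is replaced by (e), which also allows weights $\mu$ strictly below $\varpi_{I(w)}$. Such terms cannot be avoided.

\begin{theorem}\label{thm:sharp}
Let $G=SL(5)$ and $C>0$. For all but finitely many primes $p$, there is no family of representations $M'_w$ of $G(\F_p)$ satisfying \eqref{eq:main} in which each $M'_w$ has the form $\sum r_\lambda V_\lambda$, with integers $|r_\lambda|\le C$ and with $|\lambda-(p-1)\varpi_{I(w)}|\le C$.
\end{theorem}

An incompatibility of this kind is stated in \cite[Corollary 6.7]{BFKM}. We give an independent proof, for a reason explained in Remark \ref{rem:compare}. We also prove part (a) for the non-split forms of $G$, with the same $M_w$ (Theorem \ref{thm:formula}). We do not settle positivity for inadmissible $q$, and we do not treat the non-unipotent analogue suggested in \cite[2.7]{L}.

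The deduction of \eqref{eq:main} from Jantzen's formula \cite{J1} by means of the asymptotic Hecke algebra follows \cite[Section 4]{BFKM}. The basis $\{g_w\}$ itself appears in \cite[Section 7]{BFKM}, but it does not give the same $M_w$ as $\{f_w\}$; see again Remark \ref{rem:compare}. What makes it effective is that it is self-dual up to a twist. Self-duality gives the symmetry. Combined with a positivity theorem of Grojnowski and Haiman, it also writes every matrix coefficient of $[q]^*$ as a nonnegative combination of characters of quantum group modules, which gives (b). The order of vanishing then follows from positivity and the relation $[qq']^*=[q]^*[q']^*$.

\section{Setup}

\subsection{Preliminaries}

Let $X$ be the character lattice of a maximal torus $T$, let $X^+$ be the set of dominant weights, and let $\le$ be the dominance order. Write $W_\mu$ for the stabilizer of a weight $\mu$, and $W_I$ for the parabolic subgroup attached to a set $I$ of simple roots. Put $N=\Z[X]$, $A=N^W$ and $\eps(x)=(-1)^{\ell(x)}$. Let $\sigma$ be the automorphism $w\mapsto\eps(w)w$ of $\Z[W]$. With $\delta=\sum_w\eps(w)e^{w\rho}$, set
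\[
\langle f,g\rangle=\delta^{-1}\sum_{w\in W}\eps(w)\,w(fg)\in A,\qquad V_\lambda=\langle e^{\lambda+\rho},1\rangle\quad(\lambda\in X).
\]
The pairing is $A$-bilinear, and $\langle f,wg\rangle=\eps(w)\langle w^{-1}f,g\rangle$. Let $A^+$ be the set of nonnegative integral combinations of the $V_\lambda$ with $\lambda\in X^+$. An element of $A$ is \emph{effective} if it is the character of a rational $G$-module. The simple $G$-module of highest weight $\lambda$ is $L(\lambda)$.

The extended affine Weyl group $W^{\mathrm{aff}}=X\rtimes W$ acts on $X$ by affine maps, and hence acts on $N$. Translation by $\lambda$ is written $t(\lambda)$. Lengths are measured from the alcove defined by $0<\alpha^\vee<1$ for all positive roots $\alpha$. For $x\in W^{\mathrm{aff}}$ let $C'_x=\sum_yP_{y,x}(1)\,y$ be the Kazhdan--Lusztig element of the group ring. We have $C'_xC'_y=\sum_zh_{x,y,z}C'_z$ with $h_{x,y,z}\ge0$.

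\subsection{Cells and the asymptotic Hecke algebra}

The cell preorders $\le_L,\le_R,\le_{LR}$ on $W$ have $w_0$ as their least element. The set $I(w)$ is constant on left cells, and $\cL(w)$ is constant on right cells. Let $J=\bigoplus_cJ_c$ be the asymptotic Hecke algebra, with basis $\{t_w\}_{w\in W}$; here $c$ runs over the two-sided cells. We use the following facts from \cite[Section 3]{KL}, \cite[Chapters 13--20]{L03} and \cite[Chapters 4, 5]{L84}.

\begin{enumerate}[label=(J\arabic*)]
\item The coefficient of $t_z$ in $t_xt_y$ is an integer between $0$ and $h_{x,y,z}$. If it is nonzero, then $x\sim_Ly^{-1}$, $y\sim_Lz$, $x\sim_Rz$ and $\eps(xyz)=(-1)^{a(z)}$. The unit is the sum of the $t_d$ over the Duflo involutions $d$. If $z\sim_{LR}z'$, then $t_z$ occurs in some product $t_xt_{z'}t_y$.
\item There is an algebra isomorphism $\phi\colon\Q[W]\to J\otimes\Q$ such that
\[
\phi(\sigma C'_u)\,t_y=\sum_{x\sim_{LR}y}h_{u,y,x}\,t_x .
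\]
For $E\in\operatorname{Irr}W$, the coefficient $c_{w,E}$ of \cite[1.2]{L} equals $\tr(t_w,E)$. It vanishes unless $w\in\cJ$.
\item The map $x\mapsto xw_0$ permutes the left cells and the two-sided cells. Say that $E$ belongs to $c$ if $J_cE\ne0$; then $E\otimes\eps$ belongs to $cw_0$. The lowest degree of the coinvariant algebra containing a representation belonging to $c$ is $a(c)$. By Poincar\'e duality, the highest is $\nu-a(cw_0)$.
\end{enumerate}

\subsection{The Brauer character}

Let $F$ be the Frobenius map of an $\F_q$-structure on $G$, not necessarily split, which preserves $T$ and the positive roots. It acts on $N$ by $F^*=[q]^*\tau$ for a diagram automorphism $\tau$. For $y\in W$, let $R_y$ be the Deligne--Lusztig character attached to the trivial character of $T^{yF}$.

We regard $N$ as a ring of functions on the complex torus $T_{\mathbb C}$ with character group $X$, and use the Brauer lift to embed $T(\overline{\F}_p)$ in $T_{\mathbb C}$. Evaluating Brauer characters at a semisimple element $\gamma\in G^F$ gives a homomorphism $A\to\mathbb C$. Both $W$ and $F^*$ act linearly on the corresponding fibre $N_\gamma=N\otimes_A\mathbb C$. In particular $N_1$ is the coinvariant algebra, on which $[q]^*$ acts by $q^i$ in degree $i$.

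\begin{prop}\label{prop:brauer}
Let $\gamma\in G^F$ be semisimple and let $\pi$ be a unipotent character. Then
\[
R_y(\gamma)=\tr(y^{-1}F^*,N_\gamma),\qquad \pi(\gamma)=\frac1{|W|}\sum_{y\in W}(\pi:R_y)\,R_y(\gamma).
\]
\end{prop}

\begin{proof}
The first identity is a form of Jantzen's formula \cite[Section 3]{J1}; compare \cite[Proposition 2.2]{BFKM}. To check it, note that $N_\gamma$ is the product of the coinvariant algebras of the groups $W_{\gamma'}$, where $\gamma'$ runs over the conjugates of $\gamma$ in $T$. The operator $y^{-1}F^*$ is conjugate to $(yF)^*$, and only the factors with $yF(\gamma')=\gamma'$ contribute to its trace. Such a factor contributes the degree of the Deligne--Lusztig character of the connected group $Z_G(\gamma')$ attached to $(T,yF)$. These degrees add up to $R_y(\gamma)$ by \cite[Theorem 4.2]{DL}.

The characteristic function of a semisimple class is a combination of Deligne--Lusztig characters \cite[7.5]{DL}. The second identity therefore follows from the orthogonality relations.
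\end{proof}

\section{The affine Kazhdan--Lusztig basis}

\subsection{Definition and positivity}

Consider the pairs $(w,\mu)$ with $\mu\in X^+$ and $w$ longest in $wW_\mu$. Equivalently, $\mu-\varpi_{\overline{I(w)}}$ is dominant. The map $(w,\mu)\mapsto w\mu$ is a bijection from these pairs to $X$, and $w\,t(\mu)$ is the longest element of $t(w\mu)W$. Double subscripts on $f$ and $g$ always denote such pairs.

\begin{defn}\label{def:basis}
Let
\[
f_{w,\mu}=\frac1{|W_\mu|}C'_w\,e^\mu,\qquad g_{w,\mu}=\frac1{|W|}C'_{w\,t(\mu)}\,e^0 .
\]
When $\mu=\varpi_{\overline{I(w)}}$ we write $f_w$ and $g_w$.
\end{defn}

Both doubly indexed families are $\Z$-bases of $N$, and the $f_w$ form the Kazhdan--Lusztig--Steinberg basis of \cite{BFKM}. Directly from the definition,
\begin{equation}\label{eq:actf}
C'_u\,f_{y,\mu}=\sum_xh_{u,y,x}\,f_{x,\mu}.
\end{equation}

Let $\cH$ be the Hecke algebra of $W^{\mathrm{aff}}$ over $\Z[v^{\pm1}]$, with $(T_s-v)(T_s+v^{-1})=0$. Let $\bC'_x\in T_x+\sum_y v^{-1}\Z[v^{-1}]T_y$ be its bar-invariant basis. The Bernstein elements $\theta_\lambda$, with $\theta_\lambda=T_{t(\lambda)}$ for $\lambda\in X^+$, embed $A$ in the centre of $\cH$. We need two known theorems.

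The first is the factorization theorem of Lusztig and Xi (\cite{L83,Xi}, see also \cite[Corollary 4.2]{Bl}):
\begin{equation}\label{eq:factor}
V_\eta\,\bC'_{w\,t(\mu)}=\bC'_{w\,t(\mu+\eta)}\qquad\text{for }\mu=\varpi_{\overline{I(w)}},\ \eta\in X^+ .
\end{equation}
At $v=1$ it reads $V_\eta g_w=g_{w,\mu+\eta}$. Thus $\{g_w\}_{w\in W}$ is a basis of $N$ over $A$.

The second is due to Grojnowski and Haiman (\cite[Section 3]{GH}; see \cite[Corollary 1.2]{XZ} for arbitrary Coxeter groups). Every $C'_x$ is a nonnegative combination of products $C'_u\,y$, with $u\in W$ and $y$ shortest in $Wy$.

\begin{lemma}\label{lem:hybrid}
The difference $g_{w,\mu}-f_{w,\mu}$ is a nonnegative combination of elements $f_{u,\mu'}$ with $\mu'<\mu$ and $u\le_Rw$.
\end{lemma}

\begin{proof}
Let $w_\mu$ be the longest element of $W_\mu$, so that $f_{w_\mu,\mu}=e^\mu$. If $y$ is shortest in $Wy$, then $y(0)$ is dominant. Hence the Grojnowski--Haiman theorem and \eqref{eq:actf} show that $g_{w,\mu}$ has nonnegative coordinates in the basis $\{f_{u,\mu'}\}$. Only $\mu'\le\mu$ can occur. The part supported on $W\mu$ is $f_{w,\mu}$, because $t(\mu)$ is shortest in $Wt(\mu)$ and so $P_{u\,t(\mu),w\,t(\mu)}=P_{u,w}$.

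The element $C'_wg_{w_\mu,\mu}$ is a nonnegative combination of the $g_{u,\mu'}$. Looking at the orbit $W\mu$, we see that $g_{w,\mu}$ occurs in it. On the other hand, by \eqref{eq:actf} it involves only those $f_{u,\mu'}$ with $u\le_Rw$. No cancellation is possible, so the same holds for $g_{w,\mu}$.
\end{proof}

\subsection{The cell filtration}

Let $Y\subset W$ be closed downwards under $\le_R$. By Lemma \ref{lem:hybrid}, the $f_{w,\mu}$ and the $g_{w,\mu}$ with $w\in Y$ span the same subgroup $N_Y$. By \eqref{eq:factor} and triangularity with respect to the height of $\mu$,
\begin{equation}\label{eq:NY}
N_Y=\bigoplus_{w\in Y}Ag_w=\bigoplus_{w\in Y}Af_w .
\end{equation}
For $u,x,y\in W$, define $H^u_{x,y}\in A$ by $C'_ug_y=\sum_xH^u_{x,y}\,g_x$.

The last assertion of the next lemma is close to Geck's results on relative cells \cite{Ge}. We prove it by a Perron--Frobenius argument of the kind used in \cite{KM}.

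\begin{lemma}\label{lem:cells}
We have $H^u_{x,y}\in A^+$. If $H^u_{x,y}\neq0$, then $x\le_Ru$ and $x\le_{LR}y$. If $x\sim_{LR}y$, then $H^u_{x,y}=h_{u,y,x}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:factor} and the positivity of the structure constants. The second follows from \eqref{eq:actf} and \eqref{eq:NY}.

Fix a two-sided cell $c$ and $\mu\in X^+$. The $g_{w,\mu'}$ with $w\in c$ and $\mu'\le\mu$ span a $W$-submodule of finite rank in $N_{\le c}/N_{<c}$. Divide this basis into blocks according to $\mu'$ and the left cell of $w$. By Lemma \ref{lem:hybrid} and \eqref{eq:actf}, each $C'_u$ acts by a nonnegative block triangular matrix whose diagonal blocks are $(h_{u,y,x})_{x,y}$. We must show that the other blocks vanish. By positivity it suffices to do so for $Z=\sum_{u\in W}C'_u$.

The diagonal blocks of $Z$ have strictly positive entries, and they all have the same Perron--Frobenius eigenvalue $r$. Indeed, for left cells $\Gamma,\Gamma'\subset c$, right multiplication by $t_z$ with $z\in\Gamma^{-1}\cap\Gamma'$ is a nonzero nonnegative matrix intertwining the two blocks. It takes a positive eigenvector to a nonzero nonnegative one.

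Since $Z$ is fixed by $w\mapsto w^{-1}$, it is self-adjoint for an invariant inner product. So the sequence $Z^n/r^n$ is bounded. Suppose there is a nonzero block $B$ leading from a diagonal block $Z_1$ to another one $Z_2$. The corresponding block of $Z^n$ is entrywise at least $\sum_{k<n}Z_2^kBZ_1^{n-1-k}$. Pairing this sum with positive eigenvectors on both sides gives a positive constant times $nr^{n-1}$, a contradiction.
\end{proof}

\subsection{The dual basis}

Put
\[
b_x=\eps(x)\,[-1]^*g_{xw_0}.
\]
Since $-w_0\varpi_{\overline{I(xw_0)}}=\varpi_{I(x)}$, the weights of $b_x$ are conjugate to dominant weights $\mu\le\varpi_{I(x)}$.

The following is essentially the inversion formula for periodic Kazhdan--Lusztig polynomials (\cite{L80}, \cite[Sections 5, 6]{So}). We give a direct proof in the form that we need.

\begin{prop}\label{prop:dual}
We have $\langle b_x,g_y\rangle=\delta_{x,y}$ for all $x,y\in W$.
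\end{prop}

\begin{proof}
\emph{Step 1: the case $x=y$.} Let $I=I(y)$. The weights of $b_yg_y$ lie in the convex hull $\conv(W\rho)$, whose only regular weights are its vertices $w\rho$. A vertex can only arise as $w\varpi_I+w\varpi_{\overline I}$. These two weights have coefficients $\eps(y)P_{ww_0,yw_0}(1)$ in $b_y$ and $P_{w,y}(1)$ in $g_y$. Both are nonzero only for $w=y$, so $\langle b_y,g_y\rangle=1$. It remains to show that for each $y$ there is only one $x$ with $\langle[-1]^*g_x,g_y\rangle\ne0$.

\emph{Step 2: a bar-invariant pairing.} Let $\bC_x$ be the image of $\bC'_x$ under the ring automorphism $v\mapsto-v^{-1}$, $T_x\mapsto T_x$. These elements are bar-invariant and also satisfy \eqref{eq:factor}. The modules $\cM'=\cH\bC'_{w_0}$ and $\cM=\cH\bC_{w_0}$ have standard bases $T_m\bC'_{w_0}$ and $T_m\bC_{w_0}$, with $m$ shortest in $mW$. In these bases
\begin{equation}\label{eq:cong}
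\bC'_{mw_0}\equiv T_m\bC'_{w_0}\pmod{v^{-1}},\qquad \bC_{mw_0}\equiv T_m\bC_{w_0}\pmod v .
\end{equation}
Give each module the bilinear form $(\,,)$ for which the standard basis is orthonormal. The adjoint of $k\in\cH$ is then $k^\flat$, where $\flat$ is the anti-involution $T_x\mapsto T_{x^{-1}}$.

For $\eta\in X^+$ let $m_\eta=t(\eta+\rho)w_0$, which is shortest in its double coset, and put
\[
S_\eta=\bC_{w_0}T_{m_\eta}\bC'_{w_0}=v^{-\nu}\bC_{w_0}\theta_{\eta+\rho}\bC'_{w_0}=\sum_{w\in W}(-v)^{\nu-\ell(w)}T_{wm_\eta}\bC'_{w_0}.
\]
We have $\bC_{w_0}T_x\bC'_{w_0}=0$ whenever the weight $x(0)$ is singular. Hence the $S_\eta$ form a basis of $\bC_{w_0}\cM'$. Also $S_0$ is bar-invariant, since every dominant weight below $\rho$ is singular. For a simple reflection $s\in W$, the element $\theta_\lambda+\theta_{s\lambda}$ commutes with $T_s$, so $\bC_{w_0}(\theta_\lambda+\theta_{s\lambda})\bC'_{w_0}=0$. Weyl's formula now gives $S_\eta=V_\eta S_0$. By \eqref{eq:factor}, multiplication by $V_\eta$ commutes with the bar involution of $\cM'$. So every $S_\eta$ is bar-invariant.

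Let $\iota\colon\cM\to\cM'$ be right multiplication by $T_{m_0}\bC'_{w_0}$. It sends $k\bC_{w_0}$ to $kS_0$, so it commutes with the bar involution. For $n'\in\cM'$ and $n\in\cM$ put
\[
B(n',n)=(-v)^{-\nu}(n',\iota n).
\]
By adjunction this is the coefficient of $S_0$ in $n^\flat n'$. It is therefore bar-invariant whenever $n'$ and $n$ are.

\emph{Step 3: a degree bound.} The adjoint $\iota^*$ of $\iota$ is right multiplication by $(-v^2)^\nu T_{m_0^{-1}}\bC_{w_0}$. The elements of $\cM$ on which all $T_s$, $s\in W$, act by $-v^{-1}$ have the basis $\bC_{w_0t(\eta)}=V_\eta\bC_{w_0}$. So the $\cH$-linear map $\iota^*\iota$ is multiplication by some $\mathbf z\in A[v^{\pm1}]$. We have
\[
(V_\eta\bC_{w_0},\mathbf z\bC_{w_0})=(S_\eta,S_0)=\delta_{\eta,0}\sum_{w\in W}v^{2\ell(w)}.
\]
Looking at the lowest power of $v$ in $\mathbf z$ and using \eqref{eq:cong}, we get $\mathbf z\in1+vA[v]$.

Now take $n=\bC_{y\,t(\varpi_{\overline{I(y)}})}$. By \eqref{eq:factor} and \eqref{eq:cong},
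\[
(\iota n,\iota n)=(n,\mathbf zn)\in1+v\Z[v].
\]
This equals $(-v)^\nu B(\iota n,n)$, and $B(\iota n,n)$ is bar-invariant. So it also lies in $v^{2\nu}(1+v^{-1}\Z[v^{-1}])$. It is the sum of the squares of the standard coordinates of $\iota n$. Consequently $v^{-\nu}\iota n$ has coordinates in $\Z[v^{-1}]$, and it is congruent modulo $v^{-1}$ to $\pm T_m\bC'_{w_0}$ for a single $m$. Then $B(\bC'_{m'w_0},n)\in\pm\delta_{m,m'}+v^{-1}\Z[v^{-1}]$, and bar-invariance gives
\begin{equation}\label{eq:delta}
B(\bC'_{m'w_0},n)=\pm\delta_{m,m'} .
\end{equation}

\emph{Step 4: specialization.} At $v=1$, identify $\cM'$ with $N$ by $T_m\bC'_{w_0}\mapsto e^{m(0)}$. Then $\bC'_{x\,t(\mu)}$ becomes $g_{x,\mu}$, and $S_0$ becomes $\pm\delta$. If $m(0)=\lambda$, then $\eps(m)\,m\delta=\eps(t(\lambda))e^\lambda\delta$, and $\eps(t(\lambda))$ depends only on $\lambda$ modulo the root lattice. So $\iota n$ becomes $\pm g_y\delta$.

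For $\mu=\varpi_{\overline{I(x)}}+\eta$, the value $B(\bC'_{x\,t(\mu)},n)$ thus specializes, up to sign, to the constant term of $[-1]^*(V_\eta g_x)\cdot g_y\delta$. Up to sign, this is the coefficient of $V_\eta$ in $\langle[-1]^*g_x,g_y\rangle$. By \eqref{eq:delta} it is nonzero for exactly one pair $(x,\eta)$.
\end{proof}

Taking adjoints in the definition of $H^u$, we obtain
\begin{equation}\label{eq:actb}
\sigma(C'_{u^{-1}})\,b_x=\sum_zH^u_{x,z}\,b_z .
\end{equation}

\section{Proof of the decomposition formula}

\subsection{Definition of the elements $M_w$}

\begin{defn}
For a positive integer $q$ and $x,y\in W$, let
\[
\Phi_{x,y}=\langle[q]^*b_x,g_y\rangle,\qquad\text{so that}\qquad [q]^*b_x=\sum_y\Phi_{x,y}\,b_y .
\]
For $w\in W$ let $M_w=\Phi_{w,d}$, where $d$ is the Duflo involution with $d\sim_Rw$. Put $\mathbf m=\sum_{w\in W}M_wt_w\in A\otimes J$.
\end{defn}

These are the elements of Theorem \ref{thm:main}. The next identity will be the source of positivity.

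\begin{lemma}\label{lem:key}
Write $g_y=\sum r^y_{u,\mu}f_{u,\mu}$. Then
\begin{equation}\label{eq:key}
\Phi_{x,y}=\sum_{(u,\mu)}\sum_{z\in W}\frac{r^y_{u,\mu}}{|W_\mu|}\;\big([q]^*H^u_{x,z}\big)\;\langle[q]^*b_z,e^\mu\rangle .
\end{equation}
In particular, $\Phi_{x,y}=0$ unless $x\le_Ry$.
\end{lemma}

\begin{proof}
Since $[q]^*$ commutes with $W$, we have
\[
\langle[q]^*b_x,C'_ue^\mu\rangle=\langle[q]^*\sigma(C'_{u^{-1}})b_x,e^\mu\rangle .
\]
Now apply \eqref{eq:actb}. A nonzero term has $x\le_Ru\le_Ry$, by Lemmas \ref{lem:cells} and \ref{lem:hybrid}.
\end{proof}

\begin{prop}\label{prop:J}
If $x\sim_{LR}y$, then $\Phi_{x,y}$ is the coefficient of $t_x$ in $t_y\mathbf m$.
\end{prop}

\begin{proof}
Applying $[q]^*$ to \eqref{eq:actb} gives the matrix identity $\Phi H^u=([q]^*H^u)\Phi$. Both $\Phi$ and $H^u$ are block triangular for $\le_{LR}$. By Lemma \ref{lem:cells} and (J2), the diagonal block of $H^u$ at a two-sided cell $c$ is the integer matrix of left multiplication by $\phi(\sigma C'_u)$ on $J_c$. So the diagonal block of $\Phi$ commutes with all left multiplications. It is therefore right multiplication by an element of $A\otimes J_c$. Evaluating it on the $t_d$ shows that the coefficient of $t_w$ in this element is $M_w$.
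\end{proof}

\subsection{The formula}\label{sec:formula}

The diagram automorphism $\tau$ acts on $W$ and on $J$. For $w,y\in W$, let $c(w,y)$ be the trace of the map $j\mapsto\tau^{-1}(\phi(y)\,j\,t_w)$ on $J\otimes\Q$, and put
\[
R_{\alpha_w}=\frac1{|W|}\sum_{y\in W}c(w,y)\,R_y .
\]
In the split case $c(w,y)=\sum_E\tr(y,E)\,c_{w,E}$. We then recover the definition of \cite[1.2]{L}, and $R_{\alpha_w}=0$ for $w\notin\cJ$. So the following contains Theorem \ref{thm:main}(a).

\begin{theorem}\label{thm:formula}
For any $\F_q$-structure on $G$ and any irreducible unipotent representation $\pi$ of $G^F$,
\[
\underline{\pi}=\sum_{w\in W}(\pi:R_{\alpha_w})\,M_w|_{G^F}.
\]
\end{theorem}

\begin{proof}
We compute the trace of $y^{-1}F^*$ on $N_\gamma$ in the basis $\{b_x\}$. First, $F^*b_x=\sum_z\Phi_{\tau x,z}b_z$. Next, by \eqref{eq:actb}, the coefficient of $b_x$ in $y^{-1}b_z$ vanishes unless $z\le_{LR}x$. When $z\sim_{LR}x$, it equals the coefficient of $t_z$ in $\phi(y)t_x$.

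A nonzero contribution to the trace thus has $\tau x\le_{LR}z\le_{LR}x$. Since $\tau$ has finite order and preserves $\le_{LR}$, these three elements lie in one two-sided cell. By Proposition \ref{prop:J}, the trace is the sum over $x$ of the coefficients of $t_{\tau x}$ in $\phi(y)t_x\mathbf m$, evaluated at $\gamma$. Hence $R_y(\gamma)=\sum_wc(w,y)M_w(\gamma)$ by the first identity of Proposition \ref{prop:brauer}. The second identity finishes the proof.
\end{proof}

\section{Properties of the characters $M_w$}

\subsection{Weights in the Weyl module expansion}

The following is the precise form of Theorem \ref{thm:main}(e).

\begin{prop}\label{prop:weights}
There are integers $r_{\mu,\kappa}$, depending on $w$ but not on $q$, such that
\[
M_w=\sum_{\mu\in X^+,\ \mu\le\varpi_{I(w)}}\ \sum_{\kappa\in X\cap\conv(W\rho)}r_{\mu,\kappa}\,V_{q\mu+\kappa-\rho}.
\]
\end{prop}

\begin{proof}
The weights of $b_w$ have the form $u\mu$, with $u\in W$ and $\mu$ as in the statement. The weights $\kappa$ of $g_d$ lie in $\conv(W\rho)$. Finally, $\langle e^{qu\mu},e^\kappa\rangle=\eps(u)V_{q\mu+u^{-1}\kappa-\rho}$.
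\end{proof}

\subsection{Positivity}

Let $q$ be admissible and let $\zeta$ be a primitive complex $q$-th root of unity. Let $L_\zeta(\lambda)$ be the simple module of highest weight $\lambda$ over Lusztig's quantum group at $\zeta$. Its character is effective, and contains that of $L(\lambda)$. Indeed, $q$ is a power of $p$, so the local ring $\Z[\zeta]_{(1-\zeta)}$ has residue field $\F_p$. Over this ring, the lattice generated by a highest weight vector reduces to a module over the hyperalgebra of $G$; see \cite{L90} and \cite[Chapter II.H]{J2}.

We recall the character of $L_\zeta(\lambda)$. Write $m*\mu$ for the action of $W^{\mathrm{aff}}$ with translations dilated by $q$, and let $\mathfrak a$ be the alcove $0<\alpha^\vee<q$. Let $\mu$ be a weight in the closure of $\mathfrak a$, and let $m$ be shortest in $mW$. Consider
\begin{equation}\label{eq:lcf}
\sum_{m'}\eps(m)\eps(m')\,P_{m'w_0,mw_0}(1)\,V_{m'^{-1}*\mu-\rho},
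\end{equation}
where $m'$ runs over the shortest coset representatives. This is the character of $L_\zeta(m^{-1}*\mu-\rho)$ if $m^{-1}*\mu$ lies in the upper closure of $m^{-1}*\mathfrak a$, and it is zero otherwise. For the principal block this is Lusztig's character formula, proved by Kazhdan--Lusztig and Kashiwara--Tanisaki, and under our hypotheses on $q$ in \cite{ABG}. The general case follows by the translation principle \cite[Section 8]{APW}.

\begin{lemma}\label{lem:quantum}
Let $q$ be admissible, $x\in W$ and $\mu\in X^+\cap\conv(W\rho)$. Then $\langle[q]^*b_x,e^\mu\rangle$ is either zero or the character of $L_\zeta(q\varpi_{I(x)}+x^{-1}\mu-\rho)$. The second case occurs if $W_\mu\subset W_{\cL(x)}$.
\end{lemma}

\begin{proof}
For every positive root $\alpha$ we have $0\le\alpha^\vee(\mu)\le\mathsf h-1<q$. So we can apply \eqref{eq:lcf} to $m=x\,t(-\varpi_{I(x)})$. This element satisfies
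\[
mw_0=xw_0\,t(\varpi_{\overline{I(xw_0)}}),\qquad m^{-1}*\mu=q\varpi_{I(x)}+x^{-1}\mu .
\]
Let $m'=t(\lambda)u\le m$, with $u\in W$. Then $\eps(m)\eps(m')=\eps(x)\eps(u)$ and $V_{m'^{-1}*\mu-\rho}=\eps(u)\langle e^{-q\lambda},e^\mu\rangle$. Hence \eqref{eq:lcf} equals $\langle[q]^*b_x,e^\mu\rangle$.

The reflecting hyperplanes through $\mu$ are those of the positive roots $\beta$ of $W_\mu$. If $W_\mu\subset W_{\cL(x)}$, then $x^{-1}\beta<0$ for all such $\beta$. So $m^{-1}*\mathfrak a$ lies below every reflecting hyperplane through $m^{-1}*\mu$. This is the upper closure condition.
\end{proof}

\begin{prop}\label{prop:positive}
If $q$ is admissible, then every $\Phi_{x,y}$ is effective, and $L(\lambda_w)$ occurs in $M_w$ for every $w\in W$.
\end{prop}

\begin{proof}
Consider the three factors in \eqref{eq:key}. The first is nonnegative by Lemma \ref{lem:hybrid}, and it is nonzero only for $\mu\in\conv(W\rho)$. The second is the character of a Frobenius twist of a $G$-module, by Lemma \ref{lem:cells}. The third is effective by Lemma \ref{lem:quantum}. So the coordinates of $\Phi_{x,y}$ in the basis of simple characters are nonnegative. They are integers because $\Phi_{x,y}\in A$.

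For $M_w=\Phi_{w,d}$, take the term with $u=d$, $\mu=\varpi_{\overline{I(d)}}$ and $z=w$. Here $r^d_{u,\mu}=1$, and $H^d_{w,w}=h_{d,w,w}\ge1$ because $t_dt_w=t_w$. Since $I(d)=\cL(d)=\cL(w)$, the third factor is the character of $L_\zeta(\lambda_w)$.
\end{proof}

This proves Theorem \ref{thm:main}(b). Some lower bound on $q$ is needed there: for $Sp(4)$, with $\varpi_1$ minuscule, the definition gives $M_{s_1s_2s_1}=V_{(q-3)\varpi_1}$, which is zero for $q=2$.

\subsection{Symmetry of the dimension polynomials}

Let $\Delta(\lambda)=\dim V_{\lambda-\rho}$, a homogeneous polynomial of degree $\nu$. Write $g_y=\sum_\mu g_y(\mu)e^\mu$. Then $\dim\Phi_{x,y}=D_{x,y}(q)$, where
\[
D_{x,y}(t)=\eps(x)\sum_{\lambda,\mu}g_{xw_0}(\lambda)\,g_y(\mu)\,\Delta(\mu-t\lambda)\in\Q[t].
\]
In particular $\dim M_w=P_w(q)$ with $P_w=D_{w,d}$. Since $t^\nu\Delta(\mu-\lambda/t)=(-1)^\nu\Delta(\lambda-t\mu)$, we have
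\begin{equation}\label{eq:flip}
t^\nu D_{x,y}(1/t)=\eps(xy)\,D_{yw_0,xw_0}(t).
\end{equation}

\begin{prop}\label{prop:symmetry}
There is an involution $w\mapsto\tilde w$ of $W$, taking each two-sided cell $c$ to $cw_0$, such that
\[
t^\nu P_w(1/t)=(-1)^{\ell(w)+a(w)}P_{\tilde w}(t).
\]
It preserves $\cJ$, and $I(\tilde w)=\overline{I(w)}$ for $w\in\cJ$.
\end{prop}

\begin{proof}
For a matrix $K$ indexed by a two-sided cell $c$, define matrices indexed by $cw_0$ by
\[
K^\sharp_{x,y}=K_{yw_0,xw_0},\qquad K^\natural_{x,y}=\eps(xy)K^\sharp_{x,y}.
\]
Both operations are involutive and reverse products.

For $u\in W$, the matrix $\Lambda_c(u)=(\langle b_x,ug_y\rangle)_{x,y\in c}$ is the integer matrix of left multiplication by $\phi(\sigma u)$ on $J_c$. The definition of $b_x$ and the identity $[-1]^*\langle f,g\rangle=(-1)^\nu\langle[-1]^*f,[-1]^*g\rangle$ give
\[
\Lambda_c(u)^\natural=\eps(u)\Lambda_{cw_0}(u^{-1}).
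\]
So $\natural$ exchanges the commutants of these two families of matrices.

The commutant for $c$ has as a basis the matrices $K_z$, $z\in c$, of right multiplication by $t_z$. By (J1), a nonzero entry $(x,y)$ of $K_z$ satisfies
\begin{equation}\label{eq:entry}
x\sim_Lz,\qquad y\sim_Lz^{-1},\qquad\eps(xy)=(-1)^{\ell(z)+a(z)}.
\end{equation}
Thus $K_z^\sharp=(-1)^{\ell(z)+a(z)}K_z^\natural$, and we can write $K_z^\sharp=\sum_{z'\in cw_0}n_{z,z'}K_{z'}$. The number $n_{z,z'}$ is the entry $(z',d')$ of $K_z^\sharp$, where $d'\sim_Rz'$ is the Duflo involution. So it is a nonnegative integer. The matrix $(n_{z,z'})_{z,z'\in W}$ is its own inverse, and is therefore a permutation matrix. In other words, $K_z^\sharp=K_{z^\sharp}$ for an involution $z\mapsto z^\sharp$ of $W$.

By Proposition \ref{prop:J}, $(D_{x,y})_{x,y\in c}=\sum_{z\in c}P_zK_z$. Hence \eqref{eq:flip} gives
\[
t^\nu P_z(1/t)=(-1)^{\ell(z)+a(z)}P_{z^\sharp}(t).
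\]
Put $\tilde z=w_0z^\sharp w_0$. Conjugation by $w_0$ comes from the diagram automorphism $-w_0$. It therefore commutes with $\sharp$ and leaves the polynomials $P_z$ unchanged. It also preserves each two-sided cell. This proves the first assertion.

If $z\in\cJ$, apply \eqref{eq:entry} to a nonzero entry of $K_z$ and to the corresponding entry of $K_{z^\sharp}$. We get $z^\sharp\sim_Lzw_0\sim_L(z^\sharp)^{-1}$. So $\tilde z\in\cJ$ and $\tilde z\sim_Lw_0z$, whence $I(\tilde z)=I(w_0z)=\overline{I(z)}$.
\end{proof}

\subsection{The order of vanishing}

\begin{prop}
For every $w\in W$, the polynomial $P_w$ has degree exactly $\nu-a(ww_0)$ and vanishes at $0$ to order exactly $a(w)$.
\end{prop}

\begin{proof}
We first show that the degree is constant on a two-sided cell $c$. The relation $[qq']^*=[q]^*[q']^*$ gives $D(qq')=D(q)D(q')$. By Lemma \ref{lem:key} and Proposition \ref{prop:J}, the element $\mathbf p(t)=\sum_{z\in c}P_z(t)\,t_z$ then satisfies $\mathbf p(qq')=\mathbf p(q)\mathbf p(q')$. By Proposition \ref{prop:positive}, $P_z(q)>0$ for all $z\in W$ and all large primes $q$. Fix one such prime $q_0$.

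Given $z,z'\in c$, choose $x,y$ such that $t_z$ occurs in $t_xt_{z'}t_y$. Comparing coefficients of $t_z$ in $\mathbf p(q_0^2q)=\mathbf p(q_0)\mathbf p(q)\mathbf p(q_0)$, we find
\[
P_z(q_0^2q)\ \ge\ P_x(q_0)\,P_{z'}(q)\,P_y(q_0)>0
\]
for all large primes $q$. So $\deg P_z\ge\deg P_{z'}$, and by symmetry the degrees are equal.

The common degree is the largest degree of an entry of $(D_{x,y})_{x,y\in c}$. In the coinvariant algebra $N_1$, consider the spans of the $b_x$ with $x\ge_{LR}c$ and with $x>_{LR}c$. By \eqref{eq:actb} and Lemma \ref{lem:key} they are stable under $W$ and $[q]^*$, so they are graded. Their quotient is dual to $J_c\otimes\mathbb C$ as a $W$-module. It is therefore isomorphic, as a graded module, to the sum of the isotypic components of $N_1$ belonging to $c$. Hence $(D_{x,y}(t))_{x,y\in c}$ is conjugate, by a constant matrix, to a diagonal matrix of powers $t^i$. By (J3), the largest exponent is $\nu-a(cw_0)$.

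Finally, by Proposition \ref{prop:symmetry}, the order of $P_w$ at $0$ is $\nu-\deg P_{\tilde w}=a(w)$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{On property i) in Type $A_4$}

In this section $G=SL(5)$ and $q=p\ge7$. Weights in subscripts are written in the basis of fundamental weights.

\subsection{An example}

Let $d=s_2s_3s_2$, a Duflo involution. By Lemma \ref{lem:hybrid}, $g_d$ is the sum of $e^{\varpi_1+\varpi_4}$ and a multiple of $g_{w_0}=1$. Since $\Phi_{d,w_0}=0$, Lemma \ref{lem:quantum} shows that $M_d$ is the character of $L_\zeta((p-1)(\varpi_2+\varpi_3))$. Put
\[
V^{(1)}=V_{0,p-1,p-1,0},\qquad V^{(2)}=V_{0,p-2,p-2,0},\qquad V^{(3)}=V_{p-2,0,0,p-2}.
\]
For these weights Jantzen's sum formula reads the same for $G$ and for the quantum group (\cite[II.8.19]{J2}, \cite[Section 10]{APW}). The three sums are $V^{(2)}-V^{(3)}$, $V^{(3)}$ and $0$. It follows that $M_d$ is also the character of the simple $G$-module $L=L((p-1)(\varpi_2+\varpi_3))$, and that
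\begin{equation}\label{eq:A4}
M_d=V^{(1)}-V^{(2)}+V^{(3)}.
\end{equation}
Here $\dim V^{(3)}=p^3(p^2-1)^2/72$ and $P_d(t)=\frac1{24}(t^3+12t^5+11t^7)$.

\begin{remark}\label{rem:compare}
The element attached to $d$ in \cite{BFKM} is $V^{(1)}-V^{(2)}$, and it is their counterexample to positivity and to symmetry. It is asserted in \cite[Lemma 7.15]{BFKM} that $f_w$ and $g_w$ agree modulo lower two-sided cells. The term $V^{(3)}$ in \eqref{eq:A4} shows that this fails for $w=dw_0$. The argument there does not account for inequalities such as $\varpi_1+\varpi_4<\varpi_2+\varpi_3$.

Similarly, the proof of \cite[Proposition 6.4]{BFKM}, on which their Corollary 6.7 rests, assumes that the composition factors of a Weyl module near $(p-1)\varpi_I$ stay near $(p-1)\varpi_I$. This is not so for $V^{(2)}$. Our proof of Theorem \ref{thm:sharp} uses neither statement.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}

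For $\xi=\sum_ik_i\otimes k'_i\in N\otimes_{\Z}N$, put
\[
\xi(p)=\sum_i\langle[p]^*k_i,k'_i\rangle,\qquad \widehat\xi(f)=\frac1{|W|}\sum_{u\in W}\sum_i\langle u^{-1}f,k'_i\rangle\,uk_i .
\]
Then $\widehat\xi$ is an $A[W]$-linear endomorphism of $N_{\Q}=N\otimes\Q$. Summing traces of rank one operators gives
\begin{equation}\label{eq:dimtrace}
\dim\xi(p)=\tr([p]^*\widehat\xi,N_1).
\end{equation}

\begin{lemma}\label{lem:generic}
If $\xi(p)$ restricts to zero on $G(\F_p)$ for infinitely many $p$, then $\widehat\xi=0$.
\end{lemma}

\begin{proof}
For $y\in W$ and $\gamma\in T_{\mathbb C}$, let
\[
\Theta_y(\gamma)=\sum_{u,i}\eps(u)\,(uk_i)(y\gamma)\,(uk'_i)(\gamma).
\]
If $\gamma^p=y\gamma$, then $\gamma$ represents a semisimple class of $G(\F_p)$. For the primes in question we then have $\Theta_y(\gamma)=\delta(\gamma)\,\xi(p)(\gamma)=0$. Such $\gamma$ form a group with character group $X/(p-y^{-1})X$. For large $p$, the finitely many weights of $\Theta_y$ remain distinct in this quotient. Hence $\Theta_y=0$. The lemma follows from the identity
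\[
|W|\,\delta(\gamma)\,\widehat\xi(f)(\gamma)=\sum_{y\in W}\eps(y)f(y\gamma)\,\Theta_{y^{-1}}(y\gamma).\qedhere
\]
\end{proof}

Suppose that Theorem \ref{thm:sharp} fails. There are only finitely many choices for the coefficients $r_\lambda$ and the shifts $\lambda-(p-1)\varpi_{I(w)}$. So one choice works for infinitely many primes $p$, and we consider only these.

The two-sided cell of $d$ contains six involutions, one with each descent set $I$ of size two. We index them by $I$, so that $d$ corresponds to $\{2,3\}$. For the unipotent representation $\pi$ of this cell, \eqref{eq:main} says that
\[
\underline{\pi}=\sum_IM_I=\sum_IM'_I\qquad\text{on }G(\F_p).
\]

The dominant weights strictly below some $\varpi_I$ with $|I|=2$ are $0$, the $\varpi_i$, and $\varpi_1+\varpi_4$. By Proposition \ref{prop:weights} and \eqref{eq:A4}, we can therefore write
\[
\sum_I(M'_I-M_I)=\sum_{|I|\le2}\xi_I(p),\qquad \xi_I\in e^{\varpi_I}\otimes N,
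\]
with the $\xi_I$ independent of $p$ and $\xi_{\{2,3\}}(p)=M'_{\{2,3\}}-V^{(1)}+V^{(2)}$. Lemma \ref{lem:generic} gives $\sum_I\widehat\xi_I=0$.

Let $N'\subset N_{\Q}$ be the sum of the isotypic components for the partitions $(5)$, $(4,1)$ and $(3,2)$. These are the constituents of the permutation modules $\Q[W/W_K]$ with $|K|\ge3$. Thus $N'=N_Y\otimes\Q$, where $Y$ is the union of the three lowest two-sided cells, and $f_{u,\mu}\in N'$ whenever $|I(u)|\ge3$.

The image of $\widehat\xi_I$ lies in the $A\otimes\Q$-span of the $f_{u,\varpi_I}$. Modulo $N'$, this span is zero if $|I|\le1$. If $|I|=2$, it is generated by the $f_u$ with $\overline{I(u)}=I$. By \eqref{eq:NY}, these submodules of $N_{\Q}/N'$ are linearly independent. So every $\widehat\xi_I$ has image in $N'$.

The three representations in $N'$ occur in the coinvariant algebra only in degrees at most $6$. By \eqref{eq:dimtrace}, $\dim\xi_{\{2,3\}}(p)=O(p^6)$. Using \eqref{eq:A4}, we get
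\[
\dim M'_{\{2,3\}}=\dim L-\tfrac1{72}p^7+O(p^6).
\]
Hence, for large $p$, the module $L$ is not a composition factor of $M'_{\{2,3\}}$.

It is not a composition factor of any other $M'_I$ either. Indeed, by Steinberg's tensor product theorem, the composition factors of $V_\lambda|_{G(\F_p)}$ have highest weights of height at most that of $\lambda$. The weight $\varpi_2+\varpi_3$ has height $6$, while the other $\varpi_I$ with $|I|=2$ have height at most $5$. But $L$ occurs in $\underline{\pi}$ by Theorem \ref{thm:main}. This contradiction proves Theorem \ref{thm:sharp}. \qed

\end{document}
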